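\documentclass[preprint,aps,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bO}{\bm{\Omega}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\bbe}{\bm{\beta}}
\newcommand{\bet}{\bm{\eta}}
\newcommand{\bka}{\bm{\kappa}}
\newcommand{\tp}[1]{\langle #1\rangle}

\begin{document}

\title{Local Conservation Laws for Sound in a Vortical Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a steady potential flow the Unruh metric supplies a conserved acoustic
energy that is a local function of the density and velocity perturbations.
I ask when such a law survives in a three-dimensional homentropic flow with
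vorticity, allowing any finite number of derivatives and arbitrary smooth
coefficients. For every steady vortical flow with uniform Bernoulli function
I construct an exact local law. It needs no Casimir invariant, and it gives a
divergence-free intensity for harmonic sound of any frequency. Conversely,
under an explicit non-resonance condition, I prove that no other steady
vortical flow has a local law whose short-wave limit is the wave action times
a power of the frequency. The first power, which is Blokhintsev's energy,
occurs exactly when the mass flux is a constant multiple of the vorticity.
Corresponding results hold for pseudomomentum. An example shows that the
non-resonance condition cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The conserved acoustic energy of Blokhintsev~\cite{blokhintsev} and of
Cantrell and Hart~\cite{cantrell} owes much of its usefulness to being
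\emph{local}: its density and flux at a point can be computed from the
density and velocity perturbations there. Stone~\cite{stone,stone2} showed
that this law, its pseudomomentum partner, and the exchange law of
Longuet-Higgins and Stewart~\cite{lhs} all express the covariant conservation
of one tensor in Unruh's acoustic metric~\cite{unruh}. His derivation requires
the mean flow to be irrotational.

Vorticity has been dealt with in three ways. In the engineering literature one
usually keeps the local energy and accepts a source
term~\cite{morfey,myers,rienstra}. Alternatively one can keep exact
conservation and give up locality, by introducing Clebsch
potentials~\cite{mohring,phsv} or particle
displacements~\cite{andrews,friedman,godin}, which must be found by
integrating along the flow. The third way is Arnold's energy-Casimir
method~\cite{arnold,holm,mcintyre}. This keeps both properties, but needs a
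suitable invariant of the non-linear equations. In two dimensions, or with
stratification, the potential vorticity provides many such invariants. In
three-dimensional homentropic flow the method has only mass and helicity to
work with, and it reaches only those vortical flows whose mass flux $\rho\bv$
is a \emph{constant} multiple of the vorticity
$\bO$~\cite{holm,shivamoggi}. The shortage of invariants is well
documented~\cite{anco}, and for incompressible flow Shevyakov has recently
classified the local conservation laws of the non-linear equations at every
order~\cite{shevyakov}.

Such results do not decide the acoustic question. A law for the linearized
equations has to hold for only one mean flow. Its coefficients may depend on
that flow in any way, and it need not descend from a non-linear invariant.
In this paper I treat the question directly. Let $N$ be the wave-action
density of a short wave, and $\omega$ its frequency, so that Blokhintsev's
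energy is $N\omega$. For a steady vortical flow that is non-resonant, in a
sense defined in section five, I prove that
\begin{itemize}
\item a local conserved quantity with short-wave limit $N\omega$ exists if and
only if $\rho\bv$ is a constant multiple of $\bO$;
\item one with limit $N\omega^n$, for any given odd $n\ge3$, exists if and only
if $\bv\times\bO=0$, that is, if and only if the Bernoulli function is uniform.
\end{itemize}
The existence half of the first statement is the known helicity construction.
To my knowledge the law in the second statement, and both converses, are new.
The new law is explicit and does not need the non-resonance condition. At a
fixed frequency the extra factor $\omega^2$ is only a constant, so the law
extends the Blokhintsev-Cantrell-Hart intensity, exactly and locally, to all
vortical flows with uniform Bernoulli function.

In section two I collect the linearized equations. In section three I find how
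vorticity modifies the conservation of Stone's tensor, and in section four I
construct the local laws. Section five shows that a conservation law is
controlled by its short-wave limit, and section six uses this to prove the
converses. The discussion section gives examples and the limits of the result.
One algebraic step is left to an appendix.

\section{The Linearized Equations}

The mean flow is any smooth solution, in a connected open region of
space-time, of
\be
\partial_t\rho+\nabla\cdot(\rho\bv)=0,\qquad
\frac{d\bv}{dt}=-\nabla(\mu+V),\qquad
\frac{d}{dt}\equiv\partial_t+\bv\cdot\nabla .
\ee
Here $\mu(\rho)$ is the specific enthalpy, $c^2=\rho\,d\mu/d\rho>0$, and $V$ is
a prescribed potential, which may be zero. In a steady flow $\bv\times\bO$ is
the gradient of the Bernoulli function $\frac12v^2+\mu+V$. We will need the
matrices
\be
M_{ij}=\partial_iv_j,\qquad \Pi_{ij}=\partial_i\partial_j(\mu+V),
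\ee
which obey $dM/dt=-M^2-\Pi$ and $(M-M^T){\bf a}={\bf a}\times\bO$.

Set $\bB=\bO/\rho$, $U^\mu=(1,\bv)$ and $B^\mu=(0,\bB)$. With
$[{\bf a},{\bf b}]=({\bf a}\cdot\nabla){\bf b}-({\bf b}\cdot\nabla){\bf a}$,
the Lie derivatives of a spatial vector along the flow and along the vortex
lines are
\be
L_U{\bf a}=\partial_t{\bf a}+[\bv,{\bf a}],\qquad L_B{\bf a}=[\bB,{\bf a}].
\ee
Helmholtz's equation is $L_U\bB=0$, so $L_U$ and $L_B$ commute. Both preserve
the mass element $\rho\,d^3x$. They therefore obey Leibniz' rule on the triple
product
\be
\tp{{\bf a},{\bf b},{\bf c}}\equiv\rho\,{\bf a}\cdot({\bf b}\times{\bf c}),
\ee
and for any scalar $f$
\be
\rho L_Uf=\partial_\mu(\rho U^\mu f),\qquad
\rho L_Bf=\partial_\mu(\rho B^\mu f).
\label{EQ:div}
\ee

Let $\rho_1$ and $\bu$ be the perturbations of density and velocity. The
perturbations of the Bernoulli function, the mass flux, the vorticity and $\bB$
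are
\be
h=\frac{c^2\rho_1}{\rho}+\bv\cdot\bu,\quad
\bj=\rho\bu+\rho_1\bv,\quad
\bze=\nabla\times\bu,\quad
\bbe=\frac{\bze-\rho_1\bB}{\rho}.
\ee
The linearized equations of motion are
\be
\partial_t\rho_1+\nabla\cdot\bj=0,\qquad
\partial_t\bu+\nabla h=\bE\equiv\bu\times\bO+\bv\times\bze ,
\label{EQ:lee}
\ee
and linearizing Helmholtz's equation gives
\be
L_U\bbe=L_B\bu .
\label{EQ:helm}
\ee

A disturbance created by potential forces leaves all circulations unchanged.
Perez Bergliaffa, Hibberd, Stone and Visser~\cite{phsv} describe such a
disturbance by a potential $\phi$ and the particle displacement $\bxi$. In the
form we need, their result is that
\be
\rho_1=-\nabla\cdot(\rho\bxi),\qquad \bu=\nabla\phi+\bxi\times\bO
\label{EQ:iso}
\ee
solves (\ref{EQ:lee}) whenever $X=(\phi,\bxi)$ solves
\be
\frac{d\phi}{dt}=\frac{c^2}{\rho}\nabla\cdot(\rho\bxi),\qquad
\frac{d\bxi}{dt}=\nabla\phi+M\bxi .
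\label{EQ:X}
\ee
When $\bO=0$ these are the potential disturbances of~\cite{stone}. The second
equation of (\ref{EQ:X}), and the curl of (\ref{EQ:iso}), can be written
\be
\bu=L_U\bxi,\qquad \bbe=L_B\bxi .
\label{EQ:Lxi}
\ee

\section{The Unruh Metric}

The Unruh metric is defined by
\be
\sqrt{-g}\,g^{\mu\nu}=\frac{\rho}{c^2}
\begin{pmatrix}1&\bv^T\\ \bv&\bv\bv^T-c^2{\bf 1}\end{pmatrix}.
\ee
Stone's tensor is built from the space-time gradient of the velocity potential.
Its natural replacement is $p_\mu=(-h,\bu)$, so we set
\be
T_{\mu\nu}=p_\mu p_\nu-\tfrac12g_{\mu\nu}\,p^\alpha p_\alpha .
\ee
Because $\sqrt{-g}\,p^\mu=-(\rho_1,\bj)$, the continuity equation is
$D_\mu p^\mu=0$, where $D_\mu$ is the covariant derivative. It follows that
$D_\mu T^\mu{}_\nu=p^\mu f_{\mu\nu}$, with
$f_{\mu\nu}=\partial_\mu p_\nu-\partial_\nu p_\mu$. From (\ref{EQ:lee}) we have
$f_{0i}=E_i$ and $f_{ij}=\epsilon_{ijk}\zeta_k$.

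Now contract with a vector field $K^\mu=(K^0,\bK)$, and write
\be
\bka=\bK-K^0\bv .
\ee
We find
\begin{align}
\sqrt{-g}\,K^\nu D_\mu T^\mu{}_\nu
&=K^0\,\bj\cdot\bE-\rho_1\bE\cdot\bK-\bze\cdot(\bj\times\bK)\nonumber\\
&=-(\rho\bze-\rho_1\bO)\cdot(\bu\times\bka)
=\rho\tp{\bu,\bbe,\bka}.
\end{align}
The current $I^\mu=\sqrt{-g}\,T^\mu{}_\nu K^\nu$ therefore obeys
\be
\partial_\mu I^\mu=\sqrt{-g}\,T^{\mu\nu}D_\mu K_\nu+\rho\tp{\bu,\bbe,\bka}.
\label{EQ:source}
\ee
For $K=\partial_t$ its components are Blokhintsev's density and flux,
\be
I^0=W\equiv\tfrac12\rho u^2+\frac{c^2\rho_1^2}{2\rho}+\rho_1\bv\cdot\bu,
\qquad {\bf I}=h\,\bj ,
\ee
and the last term of (\ref{EQ:source}) is the source of~\cite{morfey,myers}.
For $K=U$ that term vanishes, and we have the exchange law of~\cite{lhs}.

To absorb the source we use Leibniz' rule and $[L_U,L_B]=0$. For any vector
field $\bet$ they give
\begin{align}
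L_U\tp{\bet,L_B\bet,\bka}-L_B\tp{\bet,L_U\bet,\bka}
={}&2\tp{L_U\bet,L_B\bet,\bka}\nonumber\\
&+\tp{\bet,L_B\bet,L_U\bka}-\tp{\bet,L_U\bet,L_B\bka}.
\label{EQ:identity}
\end{align}

From now on $K$ will be a \emph{symmetry}. By this I mean a non-zero constant
combination of time translation, space translations and rotations that leaves
$\rho$ and $\bv$ invariant. The flow need not be steady unless $K=\partial_t$.
A symmetry is a Killing vector of the Unruh metric, so the first term on the
right of (\ref{EQ:source}) vanishes. Its Lie derivative, which on vectors is
\be
L_K=K^0L_U+[\bka,\,\cdot\,],
\label{EQ:LK}
\ee
takes solutions of (\ref{EQ:lee}) or (\ref{EQ:X}) to solutions. Also
\be
L_U\bka=-L_K\bv=0,\qquad L_B\bka=-L_K\bB=0,\qquad
\nabla\cdot(\rho\bka)=L_K\rho=0 .
\label{EQ:kappa}
\ee
The second line of (\ref{EQ:identity}) now drops out. Putting $\bet=\bxi$, and
using (\ref{EQ:div}) and (\ref{EQ:Lxi}), we obtain the conserved current
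\be
J^\mu=I^\mu-\tfrac12\rho U^\mu\tp{\bxi,\bbe,\bka}
+\tfrac12\rho B^\mu\tp{\bxi,\bu,\bka}.
\label{EQ:J}
\ee
This is a compact version of the known canonical pseudo-energy or
pseudomomentum~\cite{mohring,andrews,friedman,arnold}. It contains $\bxi$, and
our problem is to decide when $\bxi$ can be removed.

\section{Local Conservation Laws}

Suppose that $\bO\ne0$ and that $\bka$ lies along the vortex lines,
\be
\bka=\lambda\bB .
\label{EQ:parallel}
\ee
Then (\ref{EQ:kappa}) gives $L_U\lambda=L_B\lambda=0$, and the source in
(\ref{EQ:source}) becomes
\be
\partial_\mu I^\mu=\lambda\,\bu\cdot(\bze\times\bO)=-\lambda\,\bE\cdot\bze .
\label{EQ:source2}
\ee
From (\ref{EQ:lee}) we also have
$\partial_t(\bu\cdot\bze)+\nabla\cdot(h\bze+\bu\times\bE)=2\bE\cdot\bze$.
If $\lambda$ is constant, therefore,
\be
\partial_t\left(I^0+\tfrac12\lambda\,\bu\cdot\bze\right)
+\nabla\cdot\left({\bf I}+\tfrac12\lambda(h\bze+\bu\times\bE)\right)=0 .
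\label{EQ:helicity}
\ee
This is the energy-helicity law of~\cite{arnold,holm}.

When $\lambda$ varies the helicity is of no help. Instead consider the local
vector
\be
\bet=K^0\bu+\lambda\bbe .
\ee
Using (\ref{EQ:helm}) and (\ref{EQ:LK}) we find
\begin{align}
L_U\bet&=K^0L_U\bu+\lambda L_B\bu=L_K\bu+(\bu\cdot\nabla\lambda)\bB,\nonumber\\
L_B\bet&=K^0L_U\bbe+\lambda L_B\bbe=L_K\bbe+(\bbe\cdot\nabla\lambda)\bB .
\end{align}
Multiples of $\bB$ do not contribute to a triple product containing $\bka$.
Thus $\bet$ can stand in for the displacement of the differentiated disturbance
$(L_K\rho_1,L_K\bu)$. Let $\hat I^\mu$ be $I^\mu$ evaluated on that
disturbance. Equations (\ref{EQ:source}) and (\ref{EQ:identity}) show that
\be
\hat J^\mu=\hat I^\mu-\tfrac12\rho U^\mu\tp{\bet,L_K\bbe,\bka}
+\tfrac12\rho B^\mu\tp{\bet,L_K\bu,\bka}
\label{EQ:new}
\ee
is conserved for \emph{every} solution of (\ref{EQ:lee}). It contains only
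$\rho_1$, $\bu$ and their derivatives. For disturbances of the form
(\ref{EQ:iso}) we have $\bet=L_K\bxi+(\bxi\cdot\nabla\lambda)\bB$, so
$\hat J^\mu$ is then $J^\mu$ evaluated on $L_KX$.

The energy case is especially simple. With $K=\partial_t$, condition
(\ref{EQ:parallel}) reads $\rho\bv=-\lambda\bO$, and says that the Bernoulli
function is uniform. We then have $\bet\times\bO=\bE$ and
$\partial_t\bze=\nabla\times\bE$, and the conservation of (\ref{EQ:new}) becomes
\be
\partial_t\left(\hat W+\tfrac12\lambda\,\bE\cdot\nabla\times\bE\right)
+\nabla\cdot\left(\partial_th\,\partial_t\bj
+\tfrac12\lambda\,\bE\times\partial_t\bE\right)=0 ,
\label{EQ:newenergy}
\ee
where $\hat W$ is $W$ evaluated on $(\partial_t\rho_1,\partial_t\bu)$.

It is easy to check (\ref{EQ:newenergy}) directly. By (\ref{EQ:source2}) the
terms without $\lambda$ contribute
$-\lambda\,\partial_t\bE\cdot\nabla\times\bE$. The terms with $\lambda$
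contribute
\be
\lambda\,\partial_t\bE\cdot\nabla\times\bE
+\tfrac12\nabla\lambda\cdot(\bE\times\partial_t\bE).
\ee
Both $\bE$ and $\partial_t\bE$ are perpendicular to $\bO$, so their cross
product is parallel to it. The last term therefore vanishes, because
$\bO\cdot\nabla\lambda=0$.

For harmonic sound of frequency $\omega\ne0$ we average over a period and divide
by $\omega^2$. The result is
\be
\nabla\cdot\left(\overline{h\,\bj}
+\frac{\lambda}{2\omega^2}\,\overline{\bE\times\partial_t\bE}\right)=0 .
\label{EQ:intensity}
\ee
No short-wave approximation has been made. The correction to the usual
intensity $\overline{h\bj}$ is parallel to the mean flow, and so carries nothing
through the walls of a rigid duct.

\section{Phonons and the Ray Limit}

To show that there are no further cases we must say what counts as a
conservation law. By a \emph{form} I mean the integral over space of a quadratic
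expression in $X=(\phi,\bxi)$ and finitely many of its derivatives, with smooth
real coefficients depending on ${\bf x}$ and $t$. Time derivatives are
eliminated by means of (\ref{EQ:X}). After integration by parts a form is
\be
Q=\int X\cdot{\cal S}X\,d^3x ,
\ee
where ${\cal S}$ is a formally self-adjoint matrix of differential operators.
The order of ${\cal S}$ is the \emph{order} of $Q$. The form is
\emph{conserved} if $dQ/dt=0$, at each time, for all compactly supported $X$.
It is \emph{local} if its integrand can be written in terms of $\rho_1$, $\bu$
and their derivatives. Every conserved current that is quadratic in $\rho_1$,
$\bu$ and their derivatives gives a local conserved form. Since we test only
the disturbances (\ref{EQ:iso}), and ask nothing of the flux, we are ruling out
as much as possible when we rule these forms out.

Let ${\cal S}$ have order at most $m$. Its symbol $s({\bf x},t,\bk)$ is found by
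keeping the derivatives of order $m$ and replacing $\nabla$ by $\bk$. It is
polynomial in $\bk$, and $s^T=(-1)^ms$. Write (\ref{EQ:X}) as
$dX/dt=({\cal A}+{\cal M})X$, where ${\cal M}(\phi,\bxi)=(0,M\bxi)$. The symbol
of ${\cal A}$ is
\be
{\sf A}(\phi,\bxi)=(c^2\bk\cdot\bxi,\ \bk\phi).
\ee
It has the acoustic eigenvectors $e(\bk)=(-c|k|,\bk)$ and $e(-\bk)$, with
eigenvalues $-c|k|$ and $c|k|$. Its other eigenvectors are the vortical ones,
$(0,\bxi)$ with $\bk\cdot\bxi=0$, and have eigenvalue zero.

A packet of phonons is a field
\be
X={\rm Re}\left\{\left[a({\bf x})\,e(\nabla\theta)+O(\epsilon)\right]
e^{i\theta({\bf x})/\epsilon}\right\},
\label{EQ:packet}
\ee
with fixed compact support, on which $\nabla\theta\ne0$. The $O(\epsilon)$
estimate is to hold for all derivatives. For such a packet
\be
Q=\frac{{\rm Re}(i^m)}{2\epsilon^m}\int|a|^2\sigma(\nabla\theta)\,d^3x
+O(\epsilon^{1-m}),\qquad \sigma(\bk)\equiv e(\bk)\cdot s(\bk)\,e(\bk).
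\label{EQ:limit}
\ee
The packet has wave-vector $\bk=\nabla\theta/\epsilon$, frequency
$\omega=c|k|+\bv\cdot\bk$, and wave-action density
$N=\rho c|a|^2|\nabla\theta|^3/2\epsilon$. Let
\be
\nu=K^0\omega-\bK\cdot\bk .
\ee
I will say that $Q$ has \emph{ray limit} $N\nu^n$ if
\be
Q=\int N\nu^n\,d^3x+o(\epsilon^{-n-1})
\ee
at each time, for each $a$ and $\theta$, and for at least one choice of the
$O(\epsilon)$ terms in (\ref{EQ:packet}).

As in~\cite{stone}, the phase averages of $W$ and $\rho_1\bu$ are $N\omega$ and
$N\bk$ at leading order. Thus $I^0=K^0W-\rho_1\bu\cdot\bK$ has ray limit $N\nu$.
The corrections in (\ref{EQ:J}) and (\ref{EQ:helicity}) are forms of order at
most one, and do not alter this. At leading order $L_K$ multiplies the amplitude
of a packet by $-i\nu$. For $n=2l+1$, therefore,
\be
Q_n[X]=\int J^0[L_K^lX]\,d^3x
\ee
is a conserved form of order $n+1$. It has ray limit $N\nu^n$ for every choice
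of the $O(\epsilon)$ terms.

Could there be other conserved forms with the same limit? The difficulty is
that a form might be of very high order on vortical motions and yet be
invisible to phonons. Conservation of $Q$ is equivalent to the operator identity
\be
\partial_t{\cal S}+[\bv\cdot\nabla,{\cal S}]+(\nabla\cdot\bv){\cal S}
+{\cal S}({\cal A}+{\cal M})+({\cal A}^\dagger+{\cal M}^T){\cal S}=0 .
\label{EQ:operator}
\ee
The terms of order $m+1$ give $s{\sf A}={\sf A}^Ts$, so $s$ does not couple
eigenvectors with different eigenvalues.

Suppose that $\sigma$ vanishes identically. Then $s$ annihilates $e(\pm\bk)$
from either side, and hence also $(1,{\bf 0})$ and $(0,\bk)$. Only its
$\bxi\bxi$ block survives, and this $3\times3$ matrix obeys
\be
s\bk=s^T\bk=0 .
\label{EQ:transverse}
\ee
Now take the terms of order $m$ in the $\bxi\bxi$ block of
(\ref{EQ:operator}). Those containing ${\cal A}$ or ${\cal A}^\dagger$ involve
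the off-diagonal blocks of ${\cal S}$, which have order at most $m-1$. Their
symbols end in $\bk^T$ or begin with $\bk$. Consequently
\be
\bxi_1\cdot\left\{\left(\partial_t+\bv\cdot\nabla
-M\bk\cdot\frac{\partial}{\partial\bk}+(\nabla\cdot\bv)\right)s
+sM+M^Ts\right\}\bxi_2=0
\label{EQ:transport}
\ee
whenever $\bk\cdot\bxi_1=\bk\cdot\bxi_2=0$. Together with
(\ref{EQ:transverse}), this says that
\be
F=\rho^{-1}\,\bxi_1\cdot s\,\bxi_2
\ee
is constant along a particle path, provided that $\bk$ and each transverse
$\bxi_i$ evolve by
\be
\frac{d\bk}{dt}=-M\bk,\qquad
\frac{d\bxi}{dt}=M\bxi-\frac{\bk\cdot(\bxi\times\bO)}{\bk\cdot\bk}\,\bk .
\label{EQ:kelvin}
\ee
The last term is the one that preserves $\bk\cdot\bxi=0$. These are the
equations for short vortical, or Kelvin, waves~\cite{lifschitz}, written for the
displacement.

On setting $\bxi_i=\bk\times{\bf a}_i$, equation (\ref{EQ:transport}) becomes a
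polynomial identity in $\bk$, as is (\ref{EQ:transverse}). Both therefore hold
for complex $\bk$, with all dot products taken without conjugation. We can then
approach the singularity of (\ref{EQ:kelvin}). Two conics in the complex
projective plane always meet, so there is a $\bk_0\ne0$ with
\be
\bk_0\cdot\bk_0=\bk_0\cdot M\bk_0=0 .
\label{EQ:k0}
\ee
At such a vector $\bk\cdot\bk$ and its first time derivative vanish. Its second
derivative is $2\Delta$, where
\be
\Delta=M\bk_0\cdot M\bk_0+2\bk_0\cdot M^2\bk_0+\bk_0\cdot\Pi\bk_0 .
\ee
Define also
\be
\Lambda=\frac{2}{\Delta}\left(M\bk_0\cdot M\bk_0-\bk_0\cdot M^2\bk_0\right).
\label{EQ:Lambda}
\ee
I call a point of the flow \emph{non-resonant} if, for at least one solution of
(\ref{EQ:k0}), $\Delta\ne0$ and $1+4\Lambda$ is not the square of a positive
integer. This excludes only a discrete set of values of the complex number
$\Lambda$. It implies $\bO\ne0$, since a symmetric $M$ gives $\Lambda=0$.

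In the appendix I show that at a non-resonant point the constancy of $F$ forces
$s=0$. We conclude that \emph{in a non-resonant region a conserved form of order
at most $m$, with $\sigma\equiv0$, has order at most $m-1$.}

Let $Q$ now be any conserved form with ray limit $N\nu^n$, $n$ odd, and apply
this to $R=Q-Q_n$. If $m$ is odd, $s$ is antisymmetric and $\sigma$ vanishes
automatically. If $m$ is even and $m\ge n+1$, then $\sigma$ vanishes by
(\ref{EQ:limit}), because $R=o(\epsilon^{-n-1})$. We can therefore lower the
order step by step, until
\be
Q=Q_n+R,\qquad {\rm order}(R)\le n-1 .
\label{EQ:unique}
\ee
For even $n\ge0$ the same descent, applied to $Q$ itself, reaches order $n$.
This contradicts the assumed limit, so even powers of $\nu$ never occur.

When $n=1$ we can say more. The symbol of $R$ is then independent of $\bk$, and
$s{\sf A}={\sf A}^Ts$ makes it $f\,{\rm diag}(c^{-2},1,1,1)$ for some function
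$f$. The $\bxi\bxi$ block of (\ref{EQ:operator}) shows that $M+M^T$ is a
multiple of the identity wherever $f\ne0$. There a null $\bk$ would remain null,
giving $\Delta=0$. Hence $R=0$, and $Q_1$ is the \emph{only} conserved form with
ray limit $N\nu$.

\section{The Obstruction}

We now suppose that the form $Q$ in (\ref{EQ:unique}) is local. Its associated
symmetric bilinear form $Q(X_1,X_2)$ must then vanish whenever the density and
velocity perturbations of $X_1$ and $X_2$ have disjoint supports. The idea is to
find two such disturbances whose \emph{displacements} overlap.

Fix the time. Near any point we can choose right-handed curvilinear coordinates
$(x,y,z)$ in which
\be
\bB=\partial_z,\qquad \rho\,d^3x=dx\,dy\,dz .
\ee
To do so we first straighten $\bB$. The density of the mass element is then
independent of $z$, because $\nabla\cdot(\rho\bB)=0$, and it can be absorbed
into $x$. In these coordinates the triple product is the determinant of the
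components. By (\ref{EQ:kappa}), $\bka$ is divergence-free and its components do
not depend on $z$. I write $\partial_\kappa=\bka\cdot\nabla$.

For any compactly supported $\psi(x,y)$ and $\gamma(x,y)$, the field
\be
Y=(\psi,\bxi),\qquad
\bxi=(\partial_y\psi)\,\partial_x-(\partial_x\psi)\,\partial_y+\gamma\,\partial_z
\label{EQ:trivial}
\ee
has $\rho_1=0$. It also has $\bu=0$, because
${\bf a}\cdot\bu={\bf a}\cdot\nabla\psi+\tp{{\bf a},\bxi,\bB}=0$ for every
${\bf a}$. It only relabels the particles, and is a trivial displacement in the
sense of Friedman and Schutz~\cite{friedman}. By (\ref{EQ:LK}),
$L_KY=(\partial_\kappa\psi,[\bka,\bxi])$, and this is again of the form
(\ref{EQ:trivial}). Denote the displacement in $L_K^lY$ by $\hat\bxi$.

Take four disjoint closed intervals $Z_1<Z_2<Z_3<Z_4$ of the $z$ axis. Let
$\chi_1(z)$ rise smoothly from $0$ to $1$ in $Z_1$ and return to $0$ in $Z_3$.
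Let $\chi_2(z)$ rise in $Z_2$ and return in $Z_4$. Given two relabellings $Y$
and $Y'$, put
\be
X_1=\chi_1Y,\qquad X_2=\chi_2Y' .
\ee
The density and velocity perturbations of $X_1$, and of $L_K^lX_1$, are confined
to $Z_1\cup Z_3$. Those of $X_2$ and $L_K^lX_2$ are confined to $Z_2\cup Z_4$.
Thus $Q(X_1,X_2)=0$, and $I^0$ makes no contribution to $Q_n(X_1,X_2)$. If
$\bxi_i$ is the displacement in $L_K^lX_i$, what remains of (\ref{EQ:J}) is
\be
Q_n(X_1,X_2)=-\frac14\int\left\{\tp{\bxi_1,\partial_z\bxi_2,\bka}
+\tp{\bxi_2,\partial_z\bxi_1,\bka}\right\}dx\,dy\,dz .
\ee
The first term lives on $Z_2$. There $\bxi_1=\hat\bxi$ is independent of $z$,
while $\bxi_2$ changes from $0$ to $\hat\bxi'$. The second lives on $Z_3$, where
$\bxi_2=\hat\bxi'$ and $\bxi_1$ changes from $\hat\bxi$ to $0$. Hence
\be
Q_n(\chi_1Y,\chi_2Y')=-\frac12\int\tp{\hat\bxi,\hat\bxi',\bka}\,dx\,dy .
\ee
The right-hand side changes sign when $Y$ and $Y'$ are exchanged. Subtracting
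the two versions, and using $R=Q-Q_n$, we obtain
\be
\int\tp{\hat\bxi,\hat\bxi',\bka}\,dx\,dy
=\int Y\cdot\left(\chi_1{\cal S}_R\chi_2-\chi_2{\cal S}_R\chi_1\right)Y'\,d^3x ,
\label{EQ:obstruction}
\ee
where ${\cal S}_R$ is the operator belonging to $R$. The highest derivatives
cancel in the bracket. By (\ref{EQ:unique}) the bracket therefore has order at
most $n-2$, and it is zero when $n=1$.

Now let $Y$ have $\psi=0$ and $\gamma=a\cos(x/\epsilon)$, and let $Y'$ have
$\psi'=\epsilon a\sin(x/\epsilon)$ and $\gamma'=0$. Here $a(x,y)$ is any real
test function. Both fields are $O(1)$, and each derivative costs a factor of
$1/\epsilon$. The right-hand side of (\ref{EQ:obstruction}) is therefore
$O(\epsilon^{2-n})$. The left-hand side is
\be
\int(\partial_\kappa^{\,l}\gamma)(\partial_\kappa^{\,l+1}\psi')\,dx\,dy
=\frac{\epsilon^{1-n}}{2}\int a^2(\kappa^x)^n\,dx\,dy+O(\epsilon^{2-n}).
\ee
It follows that $\kappa^x=0$. Using $y$ as the phase gives $\kappa^y=0$. Thus
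$\bka=\lambda\bB$.

When $n=1$ we take $\gamma=\gamma'=0$, and (\ref{EQ:obstruction}) becomes
\be
\int\lambda\,(\partial_x\psi\,\partial_y\psi'
-\partial_y\psi\,\partial_x\psi')\,dx\,dy=0
\ee
for all $\psi$ and $\psi'$. An integration by parts gives
$\partial_x\lambda=\partial_y\lambda=0$. Since $L_B\lambda=L_U\lambda=0$ as
well, $\lambda$ is constant.

These are exactly the conditions under which section four supplied local laws.
The law (\ref{EQ:helicity}) has ray limit $N\nu$. The law (\ref{EQ:new}) has ray
limit $N\nu^3$, and applying it to repeated $L_K$ derivatives of the disturbance
gives all higher odd powers. We have proved the following.

\emph{Let $K$ be a symmetry of a smooth homentropic flow that is non-resonant
throughout a connected region. A local conserved form with ray limit $N\nu$
exists if and only if $\rho(\bK-K^0\bv)$ is a constant multiple of $\bO$. For
each odd $n\ge3$, one with ray limit $N\nu^n$ exists if and only if
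$(\bK-K^0\bv)\times\bO=0$. In the remaining cases no finite number of
derivatives suffices.}

The choice $K=\partial_t$ gives the statements in the introduction. Translations
and rotations give the corresponding statements for pseudomomentum and angular
pseudomomentum.

\section{Discussion}

The non-resonance condition is easy to test. Consider the swirling duct flow
\be
\bv=r\,w(r)\,{\bf e}_\varphi+v_z(r)\,{\bf e}_z,\qquad
\frac{d\mu}{dr}=rw^2,\qquad V=0 .
\ee
The vector $\bk_0={\bf e}_\varphi+i{\bf e}_z$ solves (\ref{EQ:k0}). With
$D=rw'+iv_z'$ we have $M\bk_0=(w+D){\bf e}_r$, $M^T\bk_0=-w\,{\bf e}_r$ and
$\bk_0\cdot\Pi\bk_0=w^2$. These give
\be
\Delta=D^2,\qquad 1+4\Lambda=\left(3+\frac{4w}{D}\right)^2 .
\ee
Wherever there is both swirl and axial shear, $wv_z'\ne0$, the quantity in
parentheses is not real and the flow is non-resonant. For most profiles the
Bernoulli function varies with $r$. There is then no local law with limit
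$N\omega^n$, and the source term in the usual energy balance cannot be removed by
any local redefinition of the energy that keeps its ray limit.

For contrast take $w=v_z=1/(1+r^2)$, in suitable units. This is the Gold-Hoyle
field~\cite{gold}, for which $\bO=2\bv/(1+r^2)$ and
$\lambda=-\frac12\rho\,(1+r^2)$. The density increases outwards, so $\lambda$ is
not constant. This flow has no local energy with limit $N\omega$, and yet it has
the exact law (\ref{EQ:newenergy}) and the conserved intensity
(\ref{EQ:intensity}). The two cases of the result are therefore different, and
the failure of the energy-Casimir method does not by itself exclude a local law.

Some condition like non-resonance is necessary. The plane shear flow
$\bv=v(y){\bf e}_x$, with $\rho=1$, has either $\Lambda=2$ or $\Delta=0$, and so
is resonant. Put $b=-v'$ and suppose that $bb'\ne0$. Then
$\bbe=b\,\partial_z\bxi-b'\xi_y{\bf e}_z$, and after an integration by parts the
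energy (\ref{EQ:J}) is
\be
Q_1=\int\left\{W+\frac{v}{2b'}\left[b^2(\partial_z\xi_z)^2-\beta_z^2\right]
\right\}d^3x .
\ee
The only non-local term in $Q_3$ is thus the one containing
$(\partial_z\partial_t\xi_z)^2$. By (\ref{EQ:X}) the quantity
$C=\partial_z\xi_x-\partial_x\xi_z$ obeys $dC/dt=0$. Moreover
$\partial_t\xi_z=G+vC$, and both
\be
G=u_z-\frac{v}{b}\beta_x\qquad\hbox{and}\qquad
b\,\partial_z^2C=\partial_z^2\beta_x-\partial_x\partial_z\beta_z
-\frac{b'}{b}\partial_x\beta_y
\ee
are local. Up to a $z$ derivative,
\be
(\partial_z\partial_t\xi_z)^2
=(\partial_zG)^2-2vG\,\partial_z^2C+v^2(\partial_zC)^2 .
\ee
The last term contributes a form of order four that is conserved by itself. It
has $\sigma=0$, because the symbol of $C$ vanishes when $\bxi$ is parallel to
$\bk$. Removing it from $Q_3$ leaves a local conserved form with ray limit
$N\omega^3$, although $\bv\times\bO\ne0$.

I have not classified the resonant flows. For them section four gives sufficient
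conditions only. The negative results also concern laws that hold for all the
disturbances (\ref{EQ:iso}), and do not forbid a formula tailored to one
frequency or one duct mode. Finally, as in~\cite{stone}, every quantity here
belongs to the linear theory. They are pseudo-energies and pseudomomenta, and
the newtonian energy and momentum still require the second-order change in the
mean flow.

\appendix
\section{Kelvin Waves and Legendre's Equation}

Here we prove the claim made in section five. Let $s({\bf x},t,\bk)$ be a
symmetric or antisymmetric matrix, smooth in ${\bf x},t$ and polynomial in
$\bk$, which obeys (\ref{EQ:transverse}) and (\ref{EQ:transport}). We show that
$s=0$ at a non-resonant point.

Two ideas are borrowed. Lowering the order of a conservation law or symmetry
through its symbol is a standard method~\cite{anderson}, and
Shevyakov~\cite{shevyakov} uses transported transverse matrices and complex
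wave-vectors for this purpose in the non-linear incompressible problem. His
identities hold for all flows, whereas we have only a single particle path to
work with. Excluding invariants by a special-function equation along one
solution is in the spirit of Ziglin's method~\cite{ziglin}. The argument below
uses no results from these works.

Let $\tau$ be the time along the particle path, measured from the given point.
By (\ref{EQ:k0}) we have $(M\bk_0\times\bk_0)\times\bk_0=0$, so
$M\bk_0\times\bk_0=\chi\bk_0$ for some number $\chi$. Then
\be
\tfrac12\Delta\Lambda=M\bk_0\cdot(M-M^T)\bk_0
=M\bk_0\cdot(\bk_0\times\bO)=\chi\,\bO\cdot\bk_0 .
\label{EQ:chi}
\ee
Non-resonance excludes $\Lambda=0$, so $\bO\cdot\bk_0\ne0$.

Near $\bk_0$ we may use
\be
y=\bB\cdot\bxi,\qquad z=(\bB\times\bk)\cdot\bxi
\ee
as coordinates on the plane $\bk\cdot\bxi=0$. This is because the determinant of
$\bk$, $\bB$ and $\bB\times\bk$ is $(\bB\cdot\bk)^2-B^2\,\bk\cdot\bk$, which is
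non-zero at $\bk_0$. With $q=\bk\cdot\bk$, equation (\ref{EQ:kelvin}) becomes
\be
\frac{dy}{d\tau}=\alpha_1y+\alpha_2z-\frac{\bO\cdot\bk}{q}\,z,\qquad
\frac{dz}{d\tau}=\alpha_3y+\alpha_4z ,
\label{EQ:yz}
\ee
where the $\alpha_i$ are smooth, even at $q=0$. We need only the value of
$\alpha_3$ at $\tau=0$, $\bk=\bk_0$. There the vector $\bxi=\bk_0$ has
$y=\bB\cdot\bk_0$ and $z=0$, and for it
\be
\frac{dz}{d\tau}=-(\bB\times M\bk_0)\cdot\bk_0+(\bB\times\bk_0)\cdot M\bk_0
=-2\chi\,\bB\cdot\bk_0 .
\ee
Thus $\alpha_3=-2\chi$.

Suppose that $s$ is not the zero polynomial at the given point. Take the initial
wave-vector to be $\bk_0+\delta\bk_1$, with $2\bk_0\cdot\bk_1=-\Delta$. As
$\bk_1$ varies these complex lines fill a dense subset of $\mathbb C^3$, so we
can choose one on which $s$ is not identically zero. For small real $\tau$ and
$\delta$ we then have
\be
q=\Delta(\tau^2-\delta)+O(\tau^3,\tau\delta,\delta^2).
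\ee
The invariant $F$ is a bilinear form in $(y_1,z_1)$ and $(y_2,z_2)$, with
coefficients smooth in $\tau$ and $\delta$. At $\tau=0$ these coefficients are
rational in $\delta$. They are not all zero, since for $q\ne0$ a matrix obeying
(\ref{EQ:transverse}) is determined by its restriction to the transverse plane.
The Taylor series of $F$ at $\tau=\delta=0$ is therefore non-zero.

Give $y,z,\tau,\delta$ the weights $0,1,1,2$. Let $\bar F$ be the part of lowest
weight in the Taylor series. It is a non-zero polynomial. By (\ref{EQ:yz}) the
total derivative $q\,d/d\tau$ has smooth coefficients, and it raises weight by at
least one. It annihilates $F$, so the part of it that raises weight by exactly
one annihilates $\bar F$. In terms of $Z=-(\bO\cdot\bk_0)z/\Delta$, and with the
help of (\ref{EQ:chi}), this says that $\bar F$ is an invariant of
\be
\frac{dy}{d\tau}=\frac{Z}{\tau^2-\delta},\qquad \frac{dZ}{d\tau}=\Lambda y .
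\label{EQ:legendre}
\ee
Since $\bar F$ is homogeneous in weight, it remains non-zero when we set
$\delta=1$. The system (\ref{EQ:legendre}) is then Legendre's equation. Write
$P=\tau^2-1$.

If $s$ is antisymmetric, (\ref{EQ:transverse}) makes $F$ a smooth multiple of
$\bk\cdot(\bxi_1\times\bxi_2)$. But $\bxi_1\times\bxi_2$ is parallel to $\bk$, so
$F$ contains a factor $q$. Hence $\bar F=Pf(\tau)(y_1Z_2-Z_1y_2)$, with $f$ a
polynomial. The last factor is itself an invariant of (\ref{EQ:legendre}), so
$Pf$ must be constant. This forces $f=0$, which is a contradiction.

If $s$ is symmetric we can take $\bxi_1=\bxi_2$, and write
$\bar F=f_1y^2+2f_2yZ+f_3Z^2$ with polynomial coefficients. Invariance requires
\be
f_1'=-2\Lambda f_2,\qquad f_1=-P(f_2'+\Lambda f_3),\qquad f_2=-\tfrac12Pf_3' .
\ee
Thus $f_3\ne0$, and
\be
\left\{P\left[(Pf_3')'-2\Lambda f_3\right]\right\}'=2\Lambda Pf_3' .
\ee
Let $f_3$ have degree $d\ge0$. The coefficient of $\tau^{d+1}$ gives
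\be
(d+2)\left[d(d+1)-2\Lambda\right]=2\Lambda d ,
\ee
or $1+4\Lambda=(d+1)^2$. This is what non-resonance forbids, and so $s=0$.

\begin{thebibliography}{99}

\bibitem{blokhintsev} D. Blokhintsev, J. Acoust. Soc. Am. {\bf 18}, 322 (1946).

\bibitem{cantrell} R. H. Cantrell and R. W. Hart, J. Acoust. Soc. Am. {\bf 36},
697 (1964).

\bibitem{stone} M. Stone, \emph{Acoustic energy and momentum in a moving
medium}, Phys. Rev. E {\bf 62}, 1341 (2000).

\bibitem{stone2} M. Stone, \emph{Phonons and forces: momentum versus
pseudomomentum in moving fluids}, arXiv:cond-mat/0012316.

\bibitem{lhs} M. S. Longuet-Higgins and R. W. Stewart, J. Fluid Mech. {\bf 10},
529 (1961).

\bibitem{unruh} W. G. Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).

\bibitem{morfey} C. L. Morfey, J. Sound Vib. {\bf 14}, 159 (1971).

\bibitem{myers} M. K. Myers, J. Sound Vib. {\bf 109}, 277 (1986); J. Fluid Mech.
{\bf 226}, 383 (1991).

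\bibitem{rienstra} S. W. Rienstra, Int. J. Aeroacoust. {\bf 21}, 410 (2022).

\bibitem{mohring} W. M\"ohring, J. Sound Vib. {\bf 18}, 101 (1971).

\bibitem{phsv} S. E. Perez Bergliaffa, K. Hibberd, M. Stone and M. Visser,
Physica D {\bf 191}, 121 (2004); arXiv:cond-mat/0106255.

\bibitem{andrews} D. G. Andrews and M. E. McIntyre, J. Fluid Mech. {\bf 89}, 647
(1978).

\bibitem{friedman} J. L. Friedman and B. F. Schutz, Astrophys. J. {\bf 221}, 937
(1978).

\bibitem{godin} O. A. Godin, Wave Motion {\bf 25}, 143 (1997).

\bibitem{arnold} V. I. Arnold, J. M\'ecanique {\bf 5}, 29 (1966).

\bibitem{holm} D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein, Phys. Rep.
{\bf 123}, 1 (1985).

\bibitem{mcintyre} M. E. McIntyre and T. G. Shepherd, J. Fluid Mech. {\bf 181},
527 (1987).

\bibitem{shivamoggi} B. K. Shivamoggi and G. J. F. van Heijst, \emph{Beltrami
states for compressible barotropic flows}, arXiv:0708.0013.

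\bibitem{anco} S. C. Anco and G. M. Webb, \emph{Hierarchies of new invariants
and conserved integrals in inviscid fluid flow}, arXiv:1809.01544.

\bibitem{shevyakov} A. Shevyakov, \emph{Local conservation laws, symmetries and
Hamiltonian structure of three-dimensional incompressible Euler flow},
arXiv:2609.23772.

\bibitem{lifschitz} A. Lifschitz and E. Hameiri, Phys. Fluids A {\bf 3}, 2644
(1991).

\bibitem{gold} T. Gold and F. Hoyle, Mon. Not. R. Astron. Soc. {\bf 120}, 89
(1960).

\bibitem{anderson} I. M. Anderson and C. G. Torre, Commun. Math. Phys.
{\bf 176}, 479 (1996).

\bibitem{ziglin} S. L. Ziglin, Funct. Anal. Appl. {\bf 16}, 181 (1982); see also
J. J. Morales-Ruiz and J.-P. Ramis, Methods Appl. Anal. {\bf 8}, 33 (2001).

\end{thebibliography}

\end{document}
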